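\documentclass[12pt]{amsart}
\usepackage{amssymb}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{addendum}[theorem]{Addendum}
\numberwithin{equation}{section}
\newcommand{\sH}{{\mathcal H}}
\newcommand{\sK}{{\mathcal K}}
\newcommand{\sM}{{\mathcal M}}
\newcommand{\sN}{{\mathcal N}}
\newcommand{\sO}{{\mathcal O}}
\newcommand{\sP}{{\mathcal P}}
\newcommand{\BH}{{\mathbb H}}
\newcommand{\BP}{{\mathbb P}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\End}{\operatorname{End}}

\title[The canonical class inequality]{A Direct Proof of the Canonical Class Inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the canonical class inequality of Lu, Tan and Zuo for semistable families of projective manifolds. It compares two Koszul complexes on a covering of the total space and uses one Bochner--Kodaira identity. The theory of variations of Hodge structure and the semistability of Higgs bundles are not needed.
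\end{abstract}

\maketitle

\section{Introduction}

By a family of $n$-folds we mean a surjective morphism $f:X\to Y$ of complex projective manifolds whose general fibre $F$ is connected of dimension $n\geq1$. A family over a curve is semistable if its fibres are reduced normal crossing divisors. For a line bundle $L$ on $X$ we write
$$
v(L)=\limsup_{\nu\to\infty}\frac{h^0(X,L^\nu)}{\nu^{\dim X}/(\dim X)!}
$$
for its volume. The volume is homogeneous, so it extends to $\Q$-divisors, and $L$ is big if $v(L)>0$. Bigness is a numerical property and is preserved by generically finite pullback \cite[\S2.2]{La04}.

Our purpose is to give a simple proof of the main theorem of J.~Lu, S.-L.~Tan and K.~Zuo \cite{LTZ17}.

\begin{theorem}\label{main1}
Let $Y$ be a curve of genus $b$, and let $f:X\to Y$ be a non-isotrivial semistable family of $n$-folds whose smooth fibres have semiample canonical bundle. Let $S\subset Y$ be the set of critical values and $s=\#S$. Then
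\begin{equation}\label{eq1}
v(\omega_{X/Y})\leq\frac{n(n+1)}2\cdot v(\omega_F)\cdot\deg\Omega^1_Y(\log S).
\end{equation}
For $b\geq1$ one also has
\begin{equation}\label{eq2}
v(\omega_X)\leq v(\omega_F)\cdot\Big(\frac{(n+1)(n+2)}2\,v(\omega_Y)+\frac{n(n+1)s}2\Big).
\end{equation}
\end{theorem}

Isotriviality is meant birationally, as in \cite{VZ01}. This hypothesis matters only when $Y=\BP^1$ and $s\leq1$, where $\deg\Omega^1_Y(\log S)$ is negative.

For $n=1$ the inequality \eqref{eq1} is due to Vojta \cite{Vo88}, and its strict form to Tan \cite{Ta95} and Liu \cite{Li96}. In \cite{LTZ17} the general case is deduced from the Arakelov inequality for the sheaves $f_*\omega_{X/Y}^\nu$, due to Viehweg, Zuo and M\"oller \cite{VZ01,VZ06,MVZ06}. To prove that inequality one passes to a fibre product and to a cyclic covering of it. One then extends the variation of Hodge structure of the new family across its discriminant, compares it with the Kodaira--Spencer maps of $f$, and bounds the degree of a Higgs subsheaf by Simpson's theory \cite{Si90}. The later treatments known to us, including \cite{LYZ22,Sh26,Pf26,Xu26}, also rest on this construction of a Higgs sheaf.

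We stay on the total space. By counting sections, it suffices to show that $K_{X/Y}-tF$ is not big once $t$ is positive and larger than $\frac n2\deg\Omega^1_Y(\log S)$. If it were big, it would be the sum of an ample $\Q$-divisor and an effective \emph{integral} divisor on some smooth covering $Z$ of $X$. Semistability gives a Koszul resolution of $\sO_Z$. The effective divisor embeds this resolution in a complex of holomorphic forms on $Z$ with negative coefficients. The two complexes agree on an open set, so the constant function $1$ gives a non-zero hypercohomology class of the second. A Bochner--Kodaira identity shows that there is no such class. The fibres of $Z$ over the base may be arbitrarily singular, and all metrics are smooth metrics on compact manifolds.

The ingredients have the following origins. The use of Akizuki--Nakano type vanishing with the tautological sequences of a family goes back to Migliorini \cite{Mi95}, Kov\'acs \cite{Kov96,Kov02} and Bedulev--Viehweg \cite{BV00}. Oguiso--Viehweg \cite{OV01} and Viehweg--Zuo \cite{VZ01} take roots of pluricanonical sections and observe that the new singular fibres can be neglected. These arguments are the closest to ours; they lead to the coefficient $n$ where $n/2$ is needed. The factor $1/2$ comes from an explicit sum of line bundles, a twist of the $n$-th symmetric power of Hitchin's uniformizing Higgs bundle \cite{Hi87}. This symmetric power is familiar from the equality case of the Arakelov inequality \cite{VZ03}. Lemma \ref{vanishing} is a very special case of vanishing of Kodaira--Saito type (compare \cite{Sa90,Ar19,DH19}), and we prove it in full by the computation of Deligne and Simpson \cite{Zu79,Si92}. Our contribution is the direct reduction of Theorem \ref{main1} to that lemma.

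The same comparison of complexes proves the second theorem of \cite{LTZ17}, on bases of higher dimension.

\begin{theorem}\label{main2}
Let $f:X\to Y$ be a family of $n$-folds with $m=\dim Y\geq2$. Suppose that $f$ is semistable in codimension one, and that outside a normal crossing divisor $S\subset Y$ it is smooth and its fibres have semiample canonical bundle. If $\omega_Y(S)$ is nef and $|l_0(K_Y+S)|$ defines a birational map, then
$$
v(\omega_{X/Y})\leq\binom{n+m}{m}\big(n(2ml_0+1)\big)^m\cdot v(\omega_F)\cdot v(\omega_Y(S)).
$$
\end{theorem}

In \cite{LTZ17} the constant is an unspecified function of $n$, $m$ and $l_0$. Smaller constants than ours have been obtained by Hodge theoretic methods in \cite{Pf26,Xu26}. Theorem \ref{main2} is treated last and is not used for Theorem \ref{main1}.

\section{Arakelov Inequality}

In this section $f:X\to Y$ is any semistable family of $n$-folds over a curve of genus $b$, smooth outside a set $S$ of $s$ points. Put
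$$
\Delta=f^*S,\qquad \delta=\max\{0,\,2b-2+s\}.
$$
We need the Arakelov inequality only in the following form.

\begin{proposition}\label{notbig}
For every rational number $t>n\delta/2$ the divisor $K_{X/Y}-tF$ is not big.
\end{proposition}

We begin with the vanishing statement. Two standard covering constructions follow.

\begin{lemma}\label{vanishing}
Let $g:Z\to C$ be a morphism from a projective manifold of dimension $n+1$ to a smooth projective curve of genus at least two. Put $N=g^*\omega_C$, and let $A$ be a line bundle on $Z$ such that $A^2\otimes N^{-n}$ is ample. Let $\sK^\bullet$ be the complex
$$
\sK^p=N^{n-p}\otimes\Omega^p_Z\otimes A^{-1},\qquad 0\leq p\leq n,
$$
whose differential is the wedge product with $dg\in H^0(Z,N^{-1}\otimes\Omega^1_Z)$. Then $\BH^n(Z,\sK^\bullet)=0$.
\end{lemma}

\begin{proof}
We write $R$ for Chern curvature and $[\ ,\ ]$ for the graded commutator. Uniformize $C$ by the disc $|z|<1$ and give $\omega_C$ the invariant metric $|dz|=1-|z|^2$. In a local unitary frame of $N^{-1}$ the form $dg$ becomes $\alpha=g^*\big(dz/(1-|z|^2)\big)$, and $R_N=2\alpha\wedge\bar\alpha$. Choose a metric on $A$ such that $\eta=i(R_A-\frac n2R_N)$ is positive, and use $\eta$ as K\"ahler form on $Z$. Consider the orthogonal sum
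$$
V=\bigoplus_{j=0}^nV_j,\qquad V_j=N^{n-j}\otimes A^{-1}.
$$
Its curvature is
\begin{equation}\label{curv}
R_{V_j}=(n-2j)\,\alpha\wedge\bar\alpha+i\eta.
\end{equation}

Put $c_j=\sqrt{(j+1)(n-j)}$, so that $c_{-1}=c_n=0$. Let $\theta$ be the holomorphic one-form with values in $\End V$ which maps $V_j$ to $V_{j+1}\otimes\Omega^1_Z$ by $c_j\,dg$. In local unitary frames $e_j$ of the $V_j$ we have $\theta=\alpha T$ with $Te_j=c_je_{j+1}$. Let $\bar\theta=\bar\alpha T^*$ be its conjugate transpose. On $V_j$,
\begin{equation}\label{comm}
[\theta,\bar\theta]=(c_{j-1}^2-c_j^2)\,\alpha\wedge\bar\alpha=(2j-n)\,\alpha\wedge\bar\alpha.
\end{equation}
Let $\partial+\bar\partial$ be the Chern connection of $V$, and define operators on smooth $V$-valued forms by
$$
D'=\partial+\bar\theta,\qquad D''=\bar\partial+\theta.
$$
Then $(D'')^2=0$. The terms $[\partial,\theta]$ and $[\bar\partial,\bar\theta]$ vanish, because they are forms of type $(2,0)$ and $(0,2)$ pulled back from the curve $C$. Adding \eqref{curv} and \eqref{comm} therefore gives
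\begin{equation}\label{flat}
[D',D'']=i\eta\wedge{}.
\end{equation}

Let $\Lambda$ be the adjoint of $\eta\wedge{}$. Recall the K\"ahler identities and their pointwise counterparts \cite[Chapters VI and VII]{De12}:
\begin{align*}
[\Lambda,\partial]&=i\bar\partial^*, & [\Lambda,\bar\alpha\wedge{}]&=i(\alpha\wedge{})^*,\\
[\Lambda,\bar\partial]&=-i\partial^*, & [\Lambda,\alpha\wedge{}]&=-i(\bar\alpha\wedge{})^*.
\end{align*}
The first row gives $[\Lambda,D']=i(D'')^*$, and the second gives $[\Lambda,D'']=-i(D')^*$. Put $\Box'=[D',(D')^*]$ and $\Box''=[D'',(D'')^*]$. By the Jacobi identity and \eqref{flat},
$$
i(\Box''-\Box')=[\Lambda,[D',D'']]=i[\Lambda,\eta\wedge{}].
$$
On forms of degree $r$ the operator $[\Lambda,\eta\wedge{}]$ is multiplication by $n+1-r$. So on forms of degree $n$ we have $\Box''=\Box'+1$, and this has no kernel since $\Box'\geq0$. The complex of $V$-valued forms with differential $D''$ is elliptic, having the symbol of the Dolbeault complex. By the Hodge theorem its $n$-th cohomology is zero.

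Finally, on $(p,q)$-forms with values in $V_j$ the operator $D''$ preserves $p-j$. Hence the forms with $p=j$ make up a direct summand of this complex. Up to the non-zero constants $c_0,\dots,c_{n-1}$, which are removed by rescaling the terms, this summand is the Dolbeault resolution of $\sK^\bullet$.
\end{proof}

\begin{lemma}\label{cover}
Let $L$ be a big $\Q$-Cartier divisor and $\Delta'$ an effective Cartier divisor on a projective variety $X'$. There exist a projective manifold $Z$, a generically finite surjection $\rho:Z\to X'$ and an effective integral divisor $\Gamma$ on $Z$, with support containing $\rho^{-1}(\Delta')$, such that $\rho^*L-\Gamma$ is ample.
\end{lemma}

\begin{proof}
We may assume that $X'$ is smooth. By Kodaira's lemma \cite[Corollary 2.2.7]{La04}, $L-G$ is ample for some effective $\Q$-divisor $G$. Adding a small multiple of $\Delta'$, we may assume that the support of $G$ contains $\Delta'$. Let $\mu$ be a log resolution of $G$ by blowing up smooth centres, and let $E$ be an effective exceptional divisor with $-E$ relatively ample. For small rational $\epsilon>0$ the divisor $G'=\mu^*G+\epsilon E$ has simple normal crossing support, and $\mu^*L-G'$ is ample. By Kawamata's covering lemma \cite[Proposition 4.1.12]{La04}, a $\Q$-divisor with such support becomes integral on a finite covering by a projective manifold $Z$. Take for $\Gamma$ the pullback of $G'$.
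\end{proof}

\begin{lemma}\label{curve}
There are coverings $\varphi:C\to Y$ of arbitrarily large degree $k$, with $C$ smooth and connected of genus at least two, such that
$$
\deg\omega_C\leq k\delta+2\qquad\text{and}\qquad\#\varphi^{-1}(S)\leq2s.
$$
\end{lemma}

\begin{proof}
Suppose that $\delta>0$ and $s\neq1$. For a large prime $k$ take a connected cyclic covering of degree $k$, totally ramified over $S$ and \'etale elsewhere. It exists for $s=0$ because then $b\geq2$. For $s\geq2$ one sends the loops around the points of $S$ to $1,\dots,1,1-s\in\Z/k$. Here $\deg\omega_C=k\delta-s>0$ and $\#\varphi^{-1}(S)=s$. If $\delta>0$ and $s=1$, then $b\geq1$, and we apply this construction to a connected \'etale double covering of $Y$.

If $\delta=0$, then either $Y$ is elliptic and $S=\emptyset$, or $Y=\BP^1$ and we may assume $S\subset\{0,\infty\}$. In both cases $Y$ has endomorphisms $e$ of arbitrarily large degree with $e^{-1}(S)=S$. Let $\varphi$ be a double covering of $Y$ by a curve of genus two, followed by $e$.
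\end{proof}

\begin{proof}[Proof of Proposition \ref{notbig}]
Suppose that $K_{X/Y}-tF$ is big. Since $t>n\delta/2$, Lemma \ref{curve} gives a covering $\varphi:C\to Y$ with
\begin{equation}\label{degree}
\frac n2\deg\omega_C+n\cdot\#\varphi^{-1}(S)\leq t\deg\varphi.
\end{equation}
Apply Lemma \ref{cover} to the pullbacks of $K_{X/Y}-tF$ and $\Delta$ to $X\times_YC$. We obtain morphisms $\pi:Z\to X$ and $g:Z\to C$ with $f\pi=\varphi g$, and an effective integral divisor $\Gamma$ containing $\pi^{-1}(\Delta)$, such that $\pi^*(K_{X/Y}-tF)-\Gamma$ is ample. Let $B$ be the pullback under $g$ of the reduced divisor $\varphi^{-1}(S)$, and put
$$
M=\pi^*f^*\Omega^1_Y(\log S),\qquad N=g^*\omega_C,\qquad A=(\pi^*\omega_{X/Y})(-\Gamma-nB).
$$
By \eqref{degree}, the class $A-\frac n2N$ is the sum of $\pi^*(K_{X/Y}-tF)-\Gamma$ and the pullback of a class of non-negative degree on $C$. So it is ample, and the complex $\sK^\bullet$ of Lemma \ref{vanishing} has $\BH^n(Z,\sK^\bullet)=0$.

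Near a point of $\Delta$ the map $f$ has the form $y=x_1\cdots x_r$, and $dy/y=\sum dx_i/x_i$. Thus $f^*\Omega^1_Y(\log S)$ is a subbundle of $\Omega^1_X(\log\Delta)$. The quotient has rank $n$ and determinant $\omega_{X/Y}$. Wedge product with this subbundle gives an exact Koszul sequence of vector bundles
\begin{gather*}
0\to\sP^0\to\sP^1\to\dots\to\sP^n\to\sO_Z\to0,\\
\sP^p=M^{n-p}\otimes\pi^*\big(\Omega^p_X(\log\Delta)\otimes\omega_{X/Y}^{-1}\big).
\end{gather*}
Hence $\BH^n(U,\sP^\bullet)=H^0(U,\sO_U)$ for every open set $U\subset Z$.

Pullback of forms gives inclusions
\begin{equation}\label{poles}
M\subset N(B),\qquad\pi^*\Omega^p_X(\log\Delta)\subset\Omega^p_Z(\Gamma).
\end{equation}
The first holds because $\varphi^*(dy/y)$ has simple poles. For the second, work at a general point of a component $\{w=0\}$ of $\pi^{-1}(\Delta)$. There each $\pi^*(dx_i/x_i)$ is a constant multiple of $dw/w$ plus a holomorphic form, so wedge products of these forms have at most simple poles.

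By \eqref{poles} and the definition of $A$ we have $\sP^p\subset\sK^p$ for $0\leq p\leq n$. These inclusions commute with the differentials because $f\pi=\varphi g$. The ranks are equal, so $\sP^\bullet=\sK^\bullet$ on a dense open set $U$. The restriction map $H^0(Z,\sO_Z)\to H^0(U,\sO_U)$ therefore factors as
\begin{equation}\label{factor}
\BH^n(Z,\sP^\bullet)\longrightarrow\BH^n(Z,\sK^\bullet)\longrightarrow\BH^n(U,\sK^\bullet)=\BH^n(U,\sP^\bullet).
\end{equation}
It sends $1$ to $1$, while $\BH^n(Z,\sK^\bullet)=0$. This is a contradiction.
\end{proof}

\begin{addendum}\label{add}
If $F$ is of general type and $\nu\geq1$, every invertible subsheaf $\sH$ of $f_*\omega^\nu_{X/Y}$ satisfies $\deg\sH\leq\nu n\delta/2$.
\end{addendum}

\begin{proof}
Put $\tau=\deg\sH/\nu$. Then $K_{X/Y}-\tau F$ is numerically equivalent to an effective $\Q$-divisor. Since $K_F$ is big, $K_{X/Y}+aF$ is big for $a\gg0$. Taking convex combinations, $K_{X/Y}-tF$ is big for all rational $t<\tau$. Now apply Proposition \ref{notbig}.
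\end{proof}

\section{Canonical Class Inequality}

\begin{proof}[Proof of Theorem \ref{main1}]
Let $L$ be $K_{X/Y}$ or $K_X$, and let $t>0$ be a rational number such that $L-tF$ is not big. For every integer $j$ the divisor $\nu L-jF$ restricts to $\nu K_F$ on $F$. Subtracting $F$ one copy at a time, we find for $\nu t\in\Z$ that
$$
h^0(X,\nu L)\leq h^0(X,\nu(L-tF))+\nu t\cdot h^0(F,\nu K_F).
$$
The first term on the right is $o(\nu^{n+1})$, so
$$
v(L)\leq(n+1)\cdot t\cdot v(\omega_F).
$$
For $L=K_{X/Y}$, Proposition \ref{notbig} lets $t$ decrease to $n\delta/2$, and we get
\begin{equation}\label{volume}
v(\omega_{X/Y})\leq\frac{n(n+1)}2\cdot v(\omega_F)\cdot\delta.
\end{equation}
This is \eqref{eq1} whenever $2b-2+s\geq0$. If $b\geq1$, take $L=K_X\equiv K_{X/Y}+(2b-2)F$ and let $t$ decrease to
$$
\frac{n\delta}2+2b-2=\frac{n+2}2\,v(\omega_Y)+\frac{ns}2.
$$
This gives \eqref{eq2}.

It remains to prove \eqref{eq1} when $2b-2+s<0$. Then $\delta=0$, and $v(\omega_{X/Y})=0$ by \eqref{volume}. So we must show that $v(\omega_F)=0$. Here we use, as \cite{LTZ17} does, the positivity theorem of Koll\'ar and Viehweg: for a non-isotrivial family over a curve with $F$ of general type, $f_*\omega^\nu_{X/Y}$ is non-zero and ample for some $\nu\geq2$. (The determinant is ample by \cite{Ko87}; for the passage to the sheaf itself see \cite[Lemma 2.4]{VZ01}.) If $v(\omega_F)>0$, it follows that $\Sym^k(f_*\omega^\nu_{X/Y})\otimes\sO_Y(-y)$ is globally generated for $y\in Y$ and $k\gg0$. Multiplication of sections then gives an inclusion $\sO_Y(y)\subset f_*\omega_{X/Y}^{k\nu}$, contrary to Addendum \ref{add}.
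\end{proof}

In Theorem \ref{main2} we do not aim at the best constant. So we can replace Lemma \ref{vanishing} by the Akizuki--Nakano theorem \cite[Theorem 4.2.3]{La04}: if $A$ is ample on a projective manifold $W$, then $H^q(W,\Omega^r_W\otimes A^{-1})=0$ for $r+q<\dim W$.

\begin{proof}[Proof of Theorem \ref{main2}]
We omit pullbacks from the notation. Put $H=K_Y+S$, $\sM=\Omega^1_Y(\log S)$ and $\Delta=f^*S$. By semistability in codimension one and generic smoothness, there is an open set $Y^\circ\subset Y$, with complement of codimension at least two, over which $\Delta$ is a reduced normal crossing divisor and $\sM$ is a subbundle of $\Omega^1_X(\log\Delta)$. The quotient has determinant $\omega_{X/Y}$.

Choose sections $\sigma_0,\dots,\sigma_m$ of $\sO_Y(l_0H)$ such that $\sigma_1/\sigma_0,\dots,\sigma_m/\sigma_0$ are algebraically independent. The twisted forms $\sigma_0^2\,d(\sigma_i/\sigma_0)$ are holomorphic and embed $\sN=\sO_Y(-2l_0H)^{\oplus m}$ in $\Omega^1_Y$. Let $B\in|(2ml_0+1)H|$ be the divisor of the determinant of $\sN\to\sM$. By Cramer's rule, $\sM\subset\sN(B)$.

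Let $P$ be very ample on $Y$. Then $m$ general members of $|P|$ meet transversally in a set $\Sigma\subset Y^\circ\setminus S$ of $P^m$ points. They define a morphism $Y'\to\BP^{m-1}$ on the blow-up $Y'$ of $\Sigma$. Its general fibre $C$ is a smooth connected curve lying over $Y^\circ$. If $E$ is the exceptional divisor, then $E\cdot C=P^m$ and $B\cdot C=B\cdot P^{m-1}$. Put
$$
t=n\,\frac{B\cdot P^{m-1}}{P^m},\qquad\text{so that}\qquad(tE-nB)\cdot C=0.
$$
We claim that $K_{X/Y}-tE$ is not big on $X'=X\times_YY'$.

Otherwise Lemma \ref{cover} gives $Z\to X'$ and an effective integral divisor $\Gamma$, containing the preimage of $\Delta$, with $K_{X/Y}-tE-\Gamma$ ample. Let $W$ be a component of a general fibre of $Z\to\BP^{m-1}$. It is a projective manifold of dimension $n+1$ with trivial normal bundle, and it lies over $Y^\circ$. By the choice of $t$, the line bundle $A=\omega_{X/Y}(-\Gamma-nB)$ is ample on $W$. On the part of $Z$ over $Y^\circ$, the maps $\sM\to\Omega^1_X(\log\Delta)$ and $\sN\to\Omega^1_Z$ define Koszul complexes
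\begin{align*}
\sP^p&=\Sym^{n-p}\sM\otimes\Omega^p_X(\log\Delta)\otimes\omega_{X/Y}^{-1},\\
\sK^p&=\Sym^{n-p}\sN\otimes\Omega^p_Z\otimes A^{-1},\qquad0\leq p\leq n.
\end{align*}
The first is a locally split resolution of the structure sheaf. By $\sM\subset\sN(B)$ and the second inclusion in \eqref{poles}, it is a subcomplex of the second. The two agree on a dense open set, which meets $W$ because the fibre is general. Restricting to $W$ and arguing as in \eqref{factor}, we get $\BH^n(W,\sK^\bullet|_W)\neq0$.

On the other hand, the conormal sequence of $W$ filters $\sK^p|_W$ with quotients that are direct sums of sheaves
$$
\Omega^r_W\otimes\big(A\otimes\sO(2l_0(n-p)H)\big)^{-1},\qquad r\leq p.
$$
As $H$ is nef, the Akizuki--Nakano theorem gives $H^{n-p}(W,\sK^p|_W)=0$ for all $p$. Hence $\BH^n(W,\sK^\bullet|_W)=0$. This contradiction proves the claim.

The fibres $F_y$ over $\Sigma$ are smooth with trivial normal bundle, and $v(\omega_{F_y})=K_F^n=v(\omega_F)$. Filtering sections by their order of vanishing along these fibres gives, for $\nu t\in\Z$,
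$$
h^0(X,\nu K_{X/Y})\leq h^0\big(X',\nu(K_{X/Y}-tE)\big)+\binom{\nu t+m-1}{m}\sum_{y\in\Sigma}h^0(F_y,\nu K_{F_y}).
$$
By the claim the first term on the right is $o(\nu^{n+m})$. Therefore
$$
v(\omega_{X/Y})\leq\binom{n+m}m\big(n(2ml_0+1)\big)^m\cdot v(\omega_F)\cdot\frac{(H\cdot P^{m-1})^m}{(P^m)^{m-1}}.
$$
The last factor depends only on the ray spanned by $P$. Since $H$ is nef and big, we may let this ray tend to the ray of $H$. The factor then tends to $H^m=v(\omega_Y(S))$.
\end{proof}

\end{document}
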